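\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{riesz}{Riesz's inequality}
\newtheorem*{FL}{The Frank--Lieb inequality}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Large-volume fractional isoperimetry: a short proof]
{A short proof of large-volume fractional isoperimetry on
$M\times\mathbb R^k$ by the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seo proved that, for a closed connected Riemannian manifold $M$, the cylinder
$M\times B_R$ uniquely minimizes the fractional perimeter in $M\times\R^k$ at
its volume once $R\sqrt{\lambda_1(M)}$ reaches an explicit threshold. We give a
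short proof. The main part of the original argument is replaced by one inequality
for two concentric balls, which follows from the mean value inequality for
subharmonic functions. The proof treats all dimensions and all slice volumes at
once, and it needs only one of the two conditions that define Seo's threshold.
The same inequality gives Seo's stability estimates with equal or better constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $m\ge1$, with
volume measure $\mu$ and heat kernel $h_t$. Let $\lambda=\lambda_1(M)$ be the
first positive eigenvalue of $-\Delta_M$. Fix $k\ge1$ and $0<s<1$, and put
$n=m+k$ and $N=M\times\R^k$. The heat kernel of $N$ is
\[
h^N_t\bigl((x,z),(y,w)\bigr)=h_t(x,y)\,G_t(z-w),\qquad
G_t(z)=(4\pi t)^{-k/2}e^{-|z|^2/(4t)} .
\]
The fractional perimeter of a measurable set $E\subset N$ is
\[
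\cP_s(E)=\kappa_n\int_0^\infty\int_E\int_{N\setminus E}h_t^N(X,Y)\,dY\,dX\,
\frac{dt}{t^{1+s/2}},\qquad
\kappa_d=\frac{\pi^{d/2}}{2^s\,\Gamma(\frac{d+s}2)} .
\]
The constants $\kappa_d$ are chosen so that, in every dimension $k$,
\begin{equation}\label{eq:sub}
\kappa_k\int_0^\infty G_t(z)\,\frac{dt}{t^{1+s/2}}=|z|^{-k-s};
\end{equation}
this follows from the substitution $u=|z|^2/(4t)$.

Let $B_r(z_0)\subset\R^k$ be the open ball of radius $r$ about $z_0$, let
$B_r=B_r(0)$, and let $\omega_k=|B_1|$. We write $B^v$ for the centered open ball
of \emph{volume} $v\ge0$. Its Euclidean fractional perimeter is
\[
P(v)=\int_{B^v}\int_{\R^k\setminus B^v}\frac{dw\,dz}{|z-w|^{k+s}}
=b_{k,s}\,(v/\omega_k)^{1-s/k},\qquad b_{k,s}:=P(\omega_k)<\infty .
\]
Throughout, $E\subset N$ is measurable with $|E|=|M|A$ and $0<A<\infty$, and $R$
is defined by $A=\omega_kR^k$.

\subsection*{Results}
For $\theta\in\{1,2\}$ consider the following condition on $T=R\sqrt\lambda$:
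\begin{equation}\tag{$\mathrm I_\theta$}
\frac{2\kappa_k\Gamma(1-\frac s2)}{s}\,T^s\ \ge\
\Bigl(1+\frac sk\Bigr)\frac{b_{k,s}}{\omega_k}
+\frac{2(\theta-1)k\kappa_k\Gamma(\frac{1-s}2)}{\sqrt\pi}\,T^{s-1}.
\end{equation}
Each of these two conditions says that $R\sqrt\lambda$ is at least a number
depending only on $k$ and $s$. Put
\[
\ell=\frac{2\kappa_k\Gamma(1-\frac s2)}{s}\,\lambda^{s/2},\qquad
\eps=\ell-\Bigl(1+\frac sk\Bigr)\frac{P(A)}A .
\]
After division by $R^s$, condition $(\mathrm I_1)$ says exactly that $\eps\ge0$.

\begin{theorem}\label{thm:main}
Assume $(\mathrm I_1)$. Then $\cP_s(E)\ge\cP_s(M\times B_R)$. Equality holds if
and only if $E=M\times B_R(z_0)$ up to a null set, for some $z_0\in\R^k$.
\end{theorem}

For stability, let $E_x=\{z:(x,z)\in E\}$ be the slice of $E$ over $x\in M$, and put
\[
\delta(E)=\frac{\cP_s(E)-\cP_s(M\times B_R)}{\cP_s(M\times B_R)},\qquad
\alpha(E)=\inf_{z_0\in\R^k}\frac{|E\triangle(M\times B_R(z_0))|}{|E|}.
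\]

\begin{theorem}\label{thm:stab}
\textup{(a)} Under $(\mathrm I_1)$,
\[
\delta(E)\ge\frac{\eps A}{2P(A)}\cdot\frac1{|E|}
\int_M\frac{(|E_x|-A)^2}{|E_x|+A}\,d\mu(x).
\]
\textup{(b)} Under $(\mathrm I_2)$, with the Frank--Lieb constant $c_{k,1/4}$
recalled in Section~\ref{sec:stab},
\[
\delta(E)\ge
\frac{c_{k,1/4}\,(1-e^{-\lambda R^2/4})\,\kappa_k\,\omega_k^2}
{8(4\pi)^{k/2}\,b_{k,s}}\;\alpha(E)^2 .
\]
\end{theorem}

\subsection*{Previous work}
For the classical perimeter, large isoperimetric regions in $M\times\R^k$ are
cylinders, by Gonzalo \cite{Gonzalo} and Ritor\'e--Vernadakis \cite{RV}. For the
fractional perimeter with $M$ a circle, the question was raised by D\'avila,
del Pino, Dipierro and Valdinoci \cite{DDDV}, and uniqueness was conjectured by
Cabr\'e, Csat\'o and Mas \cite{CCM}. Seo settled the planar case in \cite{Seo1},
with a threshold independent of $s$, and the general case in \cite{Seo2}. The
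latter is the best result, and the only proof, that we know of for general $M$ and $k$.

Theorem~1.1 of \cite{Seo2} is the conclusion of Theorem~\ref{thm:main} for
$R\sqrt\lambda\ge T_{k,s}(1)$. Theorem~1.2 there gives the two estimates of
Theorem~\ref{thm:stab} for $R\sqrt\lambda\ge T_{k,s}(2)$, with coefficients $C_1$
and $C_2$. By \cite[Definition~3.1]{Seo2}, the hypothesis
$R\sqrt\lambda\ge T_{k,s}(\theta)$ means that $(\mathrm I_\theta)$ holds together
with a second condition $(\mathrm{II}_\theta)$, which takes different forms for
$k=1$, $k=2$ and $k\ge3$.

The proof in \cite{Seo2} first uses the spectral gap to reduce the problem to one
about the slices. Its main part then compares a ``gain'' function with a ``loss''
function. That comparison uses convexity of a ball potential (obtained from
resolvent kernels and a radial ODE), a cone estimate, and bounds for a nonlocal
curvature and its derivative. Small and large slices are treated separately, and
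large slices need three different arguments according to the dimension. A further
rigidity argument gives uniqueness.

\subsection*{What is new}
We keep Seo's spectral reduction and reprove it as Lemma~\ref{lem:red}. The whole
gain--loss comparison is replaced by Lemma~\ref{lem:two}. This lemma says that
a quadratic upper bound for the self-interaction of one ball can be
\emph{polarized} into a bilinear upper bound for the interaction of two balls.
The reason is that the kernel is subharmonic away from the origin. The required
bound for one ball is Bernoulli's inequality, which appears in this form in the
planar argument of \cite[Lemma~2.2]{Seo1}. Averaging over pairs of slices then
proves Theorem~\ref{thm:main}, including uniqueness.

Theorems~\ref{thm:main} and~\ref{thm:stab} contain both theorems of \cite{Seo2},
and slightly more. The conditions $(\mathrm{II}_\theta)$ are not needed. The
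coefficient in Theorem~\ref{thm:stab}(a) equals $4kC_1$, and that estimate needs only
$(\mathrm I_1)$. The coefficient $C_2$ is the one in Theorem~\ref{thm:stab}(b)
with $\lambda R^2$ replaced by its lower bound $T_{k,s}(2)^2$.

We use no result of \cite{Seo1,Seo2}. Besides basic properties of heat kernels and
subharmonic functions, the proof of Theorem~\ref{thm:main} uses only the following
classical theorem. Its equality case is due to Lieb; see
\cite[Theorems~3.7 and~3.9]{LL}.

\begin{riesz}
Let $W\in L^1(\R^k)$ be positive, radial and strictly decreasing in $|z|$, and let
$F,F'\subset\R^k$ have finite measures $a,b$. Then
\[
\int_F\int_{F'}W(z-w)\,dw\,dz\le\int_{B^a}\int_{B^b}W(z-w)\,dw\,dz .
\]
If $a,b>0$ and equality holds, then $F$ and $F'$ are concentric balls up to null sets.
\end{riesz}

\section{Proof of Theorem~\ref{thm:main}}

We may take $E$ to be a Borel set. Put $a_x=|E_x|$. We write $\Av$ for the average
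over $x\in M$, or over $(x,y)\in M\times M$, so that $\Av a_x=A$ and
$\Av\,a_xa_y=A^2$. Normalize the perimeter by
\[
\cE(E)=\frac{\kappa_k}{\kappa_n|M|}\,\cP_s(E).
\]
By \eqref{eq:sub} and $\int_Mh_t(x,y)\,d\mu(y)=1$, we have
$\cE(M\times B_R(z_0))=P(A)$ for every $z_0$.

\subsection*{Step 1: reduction to the slices}
Use \eqref{eq:sub} to write $|z|^{-k-s}=K(z)+L(z)$, where
\[
K(z)=\kappa_k\int_0^\infty(1-e^{-\lambda t})\,G_t(z)\,\frac{dt}{t^{1+s/2}},
\qquad
L(z)=\kappa_k\int_0^\infty e^{-\lambda t}\,G_t(z)\,\frac{dt}{t^{1+s/2}} .
\]
Both kernels are positive, radial and strictly decreasing in $|z|$. The weight in $K$,
\[
\psi(t)=\kappa_k(1-e^{-\lambda t})\,t^{-1-s/2}
=\kappa_k\,t^{-s/2}\int_0^\lambda e^{-ut}\,du ,
\]
is decreasing and has integral $\ell$ over $(0,\infty)$. Hence $\int_{\R^k}K=\ell$.
For sets $F,F'\subset\R^k$ of finite measure put
\[
I(F,F')=\int_F\int_{F'}K(z-w)\,dw\,dz,\qquad
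P_L(F)=\int_F\int_{\R^k\setminus F}L(z-w)\,dw\,dz ,
\]
and for balls put
\[
J(a,b)=I(B^a,B^b),\qquad j(v)=J(v,v),\qquad p(v)=P_L(B^v).
\]
Since $\int K=\ell$, the splitting of the kernel gives
\begin{equation}\label{eq:split}
P(v)=p(v)+\ell v-j(v).
\end{equation}

The function $p(v)=\int L(z)\,|B^v\setminus(B^v+z)|\,dz$ is \emph{strictly
increasing}. Indeed, a line parallel to $z$ that meets $B^v$ in a chord of length
$c$ meets $B^v\setminus(B^v+z)$ in length $\min\{c,|z|\}$. So
$|B^v\setminus(B^v+z)|$ is nondecreasing in $v$, and it equals $v$ when $|z|$ is
large. Also $p(v)\le P(v)\le P(A)(1+v/A)$, so $\Av\,p(a_x)$ is finite.

\begin{lemma}[Seo's reduction]\label{lem:red}
$\cE(E)\ge\Av\,p(a_x)+\ell A-\Av\,I(E_x,E_y)$.
\end{lemma}

\begin{proof}
For $f\in L^2(M)$, expansion in eigenfunctions gives
\[
\frac1{|M|}\int_M\int_Mh_t(x,y)f(x)f(y)\,d\mu(x)\,d\mu(y)
\le e^{-\lambda t}\,\Av f^2+(1-e^{-\lambda t})(\Av f)^2 .
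\]
Apply this to $f_\zeta(x)=(G_{t/2}*\chi_{E_x})(\zeta)$ and integrate over
$\zeta\in\R^k$, using
\[
\int_{\R^k}f_\zeta(x)f_\zeta(y)\,d\zeta
=\int_{E_x}\int_{E_y}G_t(z-w)\,dw\,dz=:g_t(x,y).
\]
The left side becomes $|M|^{-1}\int_E\int_Eh_t^N$. Subtracting both sides from $A$, we get
\[
\frac1{|M|}\int_E\int_{N\setminus E}h_t^N
\ge e^{-\lambda t}\,\Av\bigl[a_x-g_t(x,x)\bigr]
+(1-e^{-\lambda t})\,\Av\bigl[a_x-g_t(x,y)\bigr].
\]
Both brackets are nonnegative. By Riesz's inequality for $G_t$, the first bracket is
at least $\int_{B^{a_x}}\int_{\R^k\setminus B^{a_x}}G_t(z-w)\,dw\,dz$. Now integrate
against $\kappa_kt^{-1-s/2}\,dt$.
\end{proof}

\subsection*{Step 2: from one ball to two}

\begin{lemma}\label{lem:two}
Suppose that $j(v)\le\gamma v^2+q(v)$ for all $v\ge0$, where $\gamma\in\R$ and $q$
is nondecreasing. Then, for all $a,b\ge0$,
\[
J(a,b)\le\gamma ab+\frac{q(a)+q(b)}2-\cR(a,b),
\]
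where $\cR\ge0$ is the symmetric function given for $a\le b$ by
\[
\cR(a,b)=\frac12\int_0^1\bigl[q(b)-q(v_\tau)\bigr]\,d\tau,\qquad
v_\tau=\min\{a/\tau,\,b\}.
\]
\end{lemma}

\begin{proof}
The kernel $K$ is subharmonic away from the origin, because $\psi$ is decreasing:
\[
\Delta K(z)=\int_0^\infty\partial_tG_t(z)\,\psi(t)\,dt
=-\int_0^\infty G_t(z)\,\psi'(t)\,dt\ge0\qquad(z\ne0).
\]
(Away from $z=0$, each $z$-derivative of $G_t$ is bounded uniformly in $t$, which
justifies differentiating under the integral. Also $G_t(z)\psi(t)\to0$ as $t\to0$
and as $t\to\infty$, so there are no boundary terms.)

For $0<a\le v$ let $U(a,v)=\int_{B^a}K(z-w)\,dw\le\ell$, where $z$ is any point of
$\partial B^v$. The function $w\mapsto K(z-w)$ is subharmonic and integrable in
$B^v$. Its mean over $B^a$ is therefore at most its mean over $B^v$:
\begin{equation}\label{eq:mean}
U(a,v)\le\frac av\,U(v,v).
\end{equation}
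By symmetry, $j(v)$ is twice the integral of $K(z-w)$ over
$\{z\in B^v,\ |w|<|z|\}$. So $j$ is Lipschitz, with $j'(v)=2U(v,v)$ almost
everywhere. For $0<a\le b$, polar coordinates, \eqref{eq:mean} and an integration
by parts give
\begin{align*}
2J(a,b)&=2j(a)+2\int_a^bU(a,v)\,dv
\le2j(a)+a\int_a^b\frac{j'(v)}v\,dv\\
&=j(a)+\frac ab\,j(b)+a\int_a^b\frac{j(v)}{v^2}\,dv
=j(a)+\int_0^1j(v_\tau)\,d\tau .
\end{align*}
For $a=0$ the first and last expressions both vanish. Now insert
$j(v)\le\gamma v^2+q(v)$ and use $a^2+\int_0^1v_\tau^2\,d\tau=2ab$.
\end{proof}

\subsection*{Step 3: conclusion}
Let $\sigma=s/k$ and $\gamma=\sigma P(A)/A^2$. Bernoulli's inequality
$u^{-\sigma}\ge1+\sigma-\sigma u$, with $u=v/A$, gives
\[
P(v)=P(A)\,u^{1-\sigma}\ge(\ell-\eps)v-\gamma v^2 ,
\]
with equality at $v=A$. By \eqref{eq:split}, this says that
\begin{equation}\label{eq:one}
j(v)\le\gamma v^2+\eps v+p(v)\quad(v\ge0),\qquad\text{with equality at }v=A.
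\end{equation}
Since $\eps\ge0$, the function $q(v)=\eps v+p(v)$ is strictly increasing. So
Lemma~\ref{lem:two} applies, and $\cR(a,b)>0$ whenever $a\ne b$. Averaging over
pairs of slices,
\[
\Av\,J(a_x,a_y)\le\gamma A^2+\eps A+\Av\,p(a_x)-\Av\,\cR(a_x,a_y).
\]
Combine this with Lemma~\ref{lem:red}. The terms $\Av\,p(a_x)$ cancel and
$(\ell-\eps)A-\gamma A^2=P(A)$, so
\begin{equation}\label{eq:final}
\cE(E)-P(A)\ \ge\ \Av\,\cR(a_x,a_y)+\Av\bigl[J(a_x,a_y)-I(E_x,E_y)\bigr].
\end{equation}
Both integrands are nonnegative, the second by Riesz's inequality for $K$. This
proves $\cP_s(E)\ge\cP_s(M\times B_R)$.

If equality holds, both integrands vanish for almost every $(x,y)$. The first gives
$a_x=a_y$, so $a_x=A>0$ almost everywhere. The second then shows that $E_x$ and
$E_y$ are the same ball of radius $R$, up to null sets. Fix a $y$ for which this
holds for almost every $x$. Then $E=M\times B_R(z_0)$ up to a null set. Conversely,
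every such cylinder has $\cE=P(A)$. \qed

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

Note that $\delta(E)=(\cE(E)-P(A))/P(A)$.

\subsection*{Part (a)}
We estimate the remainder in \eqref{eq:final}. For $0<a\le b$,
\[
\int_0^1v_\tau\,d\tau=a+2a\log\sqrt{b/a}\le2\sqrt{ab}-a ,
\]
and for $a=0$ the integral vanishes. Since $q(b)-q(v_\tau)\ge\eps(b-v_\tau)$, we get
$\cR(a,b)\ge\frac\eps2(\sqrt a-\sqrt b)^2$. By Cauchy--Schwarz and
$\Av(a_x+A)=2A$, we have $(\Av\sqrt{a_x})^2\le2A\,\Av\frac{a_x}{a_x+A}$. Therefore
\[
\cE(E)-P(A)\ge\eps\bigl(A-(\Av\sqrt{a_x})^2\bigr)
\ge\eps\,\Av\Bigl[\frac{a_x+A}2-\frac{2Aa_x}{a_x+A}\Bigr]
=\frac\eps2\,\Av\frac{(a_x-A)^2}{a_x+A}.
\]
Dividing by $P(A)$ gives (a). \qed

\subsection*{Part (b)}
Let $D=j(A)-\Av\,I(E_x,E_y)$. We first show, by a second use of
Lemma~\ref{lem:two}, that
\begin{equation}\label{eq:half}
\cE(E)-P(A)\ge D/2 .
\end{equation}
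We need two facts about $p$. Below we regard $K$ and $L$ as functions of the radius.

First, \emph{$2p(A)/A\le\eps$.} Let $\nu$ be the outer unit normal of $B_R$.
Slicing by lines as in Step~1 gives
$|B_R\setminus(B_R+z)|\le\int_{\partial B_R}(z\cdot\nu)_+$. Since
$\int G_t(z)(z\cdot\nu)_+\,dz=\sqrt{t/\pi}$ and $|\partial B_R|=kA/R$,
\[
\frac{2p(A)}A\le\frac{2k\kappa_k}R\int_0^\infty\sqrt{t/\pi}\;e^{-\lambda t}
\frac{dt}{t^{1+s/2}}
=\frac{2k\kappa_k\Gamma(\frac{1-s}2)}{\sqrt\pi\,R}\,\lambda^{(s-1)/2}\le\eps .
\]
The last inequality is $(\mathrm I_2)$ divided by $R^s$.

Second, \emph{$p(v)/v$ is convex.} For $z\in B_1$ let $d(z,\omega)$ be the distance
from $z$ to $\partial B_1$ in the direction $\omega\in S^{k-1}$. Polar coordinates
about each point of $B^v$ give
\[
\frac{p(v)}v=\frac1{\omega_k}\int_{B_1}\int_{S^{k-1}}
\Phi\bigl((v/\omega_k)^{1/k}d(z,\omega)\bigr)\,d\omega\,dz,
\qquad\Phi(r)=\int_r^\infty u^{k-1}L(u)\,du .
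\]
The substitution $t=u^2\tau$ shows that
\[
u^{k-1}L(u)=\kappa_k\,u^{-1-s}\int_0^\infty
e^{-\lambda u^2\tau}\,(4\pi\tau)^{-k/2}e^{-1/(4\tau)}\,\frac{d\tau}{\tau^{1+s/2}}
\]
is decreasing in $u$. So $\Phi$ is convex and decreasing. As $v^{1/k}$ is concave,
the claim follows.

Let $-\gamma_1$ be the right derivative of $p(v)/v$ at $A$. Since $p$ is increasing,
$\gamma_1\le p(A)/A^2$. Hence $\ell_1:=p(A)/A+\gamma_1A\le\eps$, by the first fact.
By the second fact, $p(v)-\ell_1v+\gamma_1v^2\ge0$ for all $v\ge0$, with equality
at $A$. Adding this to \eqref{eq:one} gives
\[
j(v)\le(\gamma+\gamma_1)v^2+\bigl[(\eps-\ell_1)v+2p(v)\bigr],
\qquad\text{with equality at }v=A.
\]
The bracket is increasing in $v$. So Riesz's inequality and Lemma~\ref{lem:two} give
\[
\Av\,I(E_x,E_y)\le(\gamma+\gamma_1)A^2+(\eps-\ell_1)A+2\,\Av\,p(a_x)
=j(A)+2\bigl(\Av\,p(a_x)-p(A)\bigr),
\]
that is, $\Av\,p(a_x)-p(A)\ge-D/2$. On the other hand, Lemma~\ref{lem:red} and
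\eqref{eq:split} give $\cE(E)-P(A)\ge\Av\,p(a_x)-p(A)+D$. This proves \eqref{eq:half}.

We pass from $D$ to the asymmetry by the layer-cake argument of \cite{FL1}, in the
same way as \cite{Seo2}. It rests on the following result of Frank and Lieb, which
builds on work of Christ; see \cite[Section~1 and Theorem~1]{FL2}, with
$\delta=\frac14$ there.

\begin{FL}
There is $c_{k,1/4}>0$, depending only on $k$, with the following property. Let
$\rho:\R^k\to[0,1]$ be measurable with $\int\rho=|B_R|$, and put
\[
D_r=\iint_{|z-w|<r}\bigl[\chi_{B_R}(z)\chi_{B_R}(w)-\rho(z)\rho(w)\bigr]\,dz\,dw .
\]
Then $D_r\ge0$ for all $r>0$, and
$D_r\ge\frac12c_{k,1/4}\inf_{z_0}\|\rho-\chi_{B_R(z_0)}\|_{L^1}^2$ for
$R/2\le r\le3R/2$.
\end{FL}

Take $\rho=\Av\,\chi_{E_x}$. For every ball $B$ we have
$|E\triangle(M\times B)|=|M|\,\|\rho-\chi_B\|_{L^1}$, so the infimum above equals
$A^2\alpha(E)^2$. Hence
\[
D=\int_0^\infty D_r\,(-K'(r))\,dr
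\ge\tfrac12c_{k,1/4}\bigl[K(R/2)-K(3R/2)\bigr]A^2\alpha(E)^2 .
\]
In the integral for $K(R/2)-K(3R/2)$, keep only $t=R^2\tau$ with
$\frac14\le\tau\le1$. This gives
\[
K(R/2)-K(3R/2)\ge\frac{\kappa_k(1-e^{-\lambda R^2/4})}{(4\pi)^{k/2}R^{k+s}}
\int_{1/4}^1e^{-1/(16\tau)}\bigl(1-e^{-1/(2\tau)}\bigr)\,
\frac{d\tau}{\tau^{1+(k+s)/2}} .
\]
The last integral is at least
$\frac34\cdot\frac13\int_{1/4}^1\tau^{-3/2}\,d\tau=\frac12$. Insert these bounds in
\eqref{eq:half}, use $A=\omega_kR^k$, and divide by $P(A)=b_{k,s}R^{k-s}$. This
gives (b). \qed

\section{Periodic sets}

The periodic statement \cite[Corollary~1.3]{Seo2} follows by the same short
deduction as in that paper. Let $M=\R^m/\Lambda$, where $\Lambda$ is a full-rank
lattice with fundamental cell $Q$ and covering radius $r_{\rm cov}$. Let
$\widetilde E\subset\R^n$ be the periodic lift of $E$. The kernel $h_t^N$ is the
$\Lambda$-periodization of the Gaussian on $\R^n$. So \eqref{eq:sub} in dimension
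$n$ shows that $\cP_s$ is the periodic fractional perimeter:
\[
\cP_s(E)=\int_{\widetilde E\cap(Q\times\R^k)}\int_{\R^n\setminus\widetilde E}
\frac{dY\,dX}{|X-Y|^{n+s}} .
\]
Here $\lambda=4\pi^2|\xi|^2$, where $\xi$ is a shortest nonzero vector with
$\xi\cdot\Lambda\subset\mathbb Z$. A point $x$ with $\xi\cdot x=\frac12$ is at
distance at least $1/(2|\xi|)$ from $\Lambda$, so $\sqrt\lambda\ge\pi/r_{\rm cov}$.
Thus, as soon as $T=\pi R/r_{\rm cov}$ satisfies $(\mathrm I_1)$, the straight
cylinders $\R^m\times B_R(z_0)$ are the only $\Lambda$-periodic minimizers with
their volume per cell.

\end{document}
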